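# Fixation and fluctuation in the cyclic cellular automaton on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cyclic cellular automaton is a deterministic model of excitable media. Each vertex carries one of $\kappa$ cyclically ordered colors and advances to the next color whenever a neighbor has that color. Gravner, Lyu and Sivakoff conjectured that, for $\kappa\ge4$ and uniformly random initial colors, the automaton oscillates on every tree with branching number larger than one. We disprove this conjecture for every $\kappa\ge4$. There are trees of bounded degree, with branching number larger than one and as large as about $\sqrt\kappa$, on which every vertex changes color only finitely often. For $4\le\kappa\le7$ the construction is optimal and gives the exact branching number above which oscillation is guaranteed. In the opposite direction, we prove that the automaton never fixates on regular trees of degree at least three or on infinite supercritical Galton–Watson trees, whatever the number of colors.

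## 1. Introduction

The cyclic cellular automaton is the synchronous version of the cyclic particle system of Bramson and Griffeath [2]. The vertices of a graph are occupied by $\kappa$ species forming a cyclic food chain, and at each step every vertex adjacent to its predator is taken over by it. Formally, the state at time $t\in\{0,1,\dots\}$ is a coloring $\eta_t$ of the vertices by $\mathbb Z/\kappa\mathbb Z$. We say that $y$ *excites* its neighbor $x$ at time $t$ if $\eta_t(y)=\eta_t(x)+1$, and we set

$$
\eta_{t+1}(x)=\begin{cases}\eta_t(x)+1&\text{if some neighbor excites $x$ at time $t$,}\\ \eta_t(x)&\text{otherwise.}\end{cases}
$$

The initial colors are independent and uniformly distributed. Unless stated otherwise, $\kappa\ge4$ and the graph is a locally finite tree $\Gamma$ with root $o$.

The basic question is whether the activity dies out. Let $n_t(x)$ be the number of times before $t$ at which $x$ is excited. Following [5], we say that the system *fixates* if $n_t(x)$ is bounded in $t$, that it *fluctuates* otherwise, and that it *oscillates* if

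$$\limsup_{t\to\infty}n_t(x)/t>0 .$$

These properties do not depend on $x$, by (3) below. The size of the tree is measured by its branching number $\operatorname{br}(\Gamma)$, introduced by Lyons [7]. This is the supremum of the $\lambda$ such that $\inf_\Pi\sum_{x\in\Pi}\lambda^{-|x|}>0$, where $|x|$ is the distance to the root and $\Pi$ ranges over the sets separating the root from infinity.

We now recall what is known and state our results. On $\mathbb Z$, Fisch [3] proved fluctuation for $\kappa\le4$ and fixation for $\kappa\ge5$. On $\mathbb Z^d$ with $d\ge2$, Fisch, Gravner and Griffeath [4] showed that fixation never occurs, because suitably colored cycles act as permanent sources of waves. Trees have no such cycles. For three colors, Gravner, Lyu and Sivakoff [5] characterized the trees on which the system oscillates, and these include all trees with $\operatorname{br}(\Gamma)>1$. Their proof uses a monotone rank process, which is not available for $\kappa\ge4$ since neighboring colors may then fail to interact. They proposed the following extension.

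**Conjecture** ([5], Conjecture 6.1 in the arXiv version). *If $\kappa\ge4$ and $\operatorname{br}(\Gamma)>1$, then the system oscillates almost surely.*

They also described a nucleation scenario for the dynamics, and identified the correlations in the growth environment as the obstacle to a proof. Bello and Sivakoff [1] later studied regular trees when at least two exciting neighbors are required, and found fixation when the number of colors is large.

Our first result disproves the conjecture. For $z\ge1$, let

$$
\varphi(z)=\frac{z+1+z^{-1}+\cdots+z^{2-\kappa}}{\kappa},\qquad
\beta_\kappa=\max_{z\ge1}\,\min\Big\{z,\frac1{\varphi(z)}\Big\},\qquad
\gamma_\kappa=\max_{z\ge1}\frac1{\varphi(z)} .
$$

Since $\varphi(1)=1$ and $\varphi'(1)=(3-\kappa)/2<0$, we have $1<\beta_\kappa\le\gamma_\kappa$.

**Theorem 1.** *Let $\kappa\ge4$ and $1<\beta<\beta_\kappa$. There is a tree of bounded degree with $\operatorname{br}(\Gamma)>\beta$ on which the system fixates almost surely.*

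The tree is built from long decorated paths that send waves preferentially away from the root. To deduce fixation, we bound the activity at the root by sums of independent edge weights and apply exponential estimates. This is the strategy of Bramson and Griffeath [2] on the line; see also Lanchier and Scarlatos [6] for a formulation with weights. The next result limits what any counterexample can achieve.

**Theorem 2.** *If $\operatorname{br}(\Gamma)>\gamma_\kappa$, then the system oscillates almost surely.*

It is noted in [5] that the methods of that paper give partial results on the conjecture. Theorem 2 is of this kind, and we claim no novelty for it. We include its short proof because it shows that Theorem 1 is sharp for $4\le\kappa\le7$.

Indeed, $\beta_\kappa=\gamma_\kappa$ as soon as $z\varphi(z)\ge1$ at the minimizer of $\varphi$. For $\kappa=4,5$, this holds for all $z\ge1$ by the inequality of arithmetic and geometric means. For $\kappa=6,7$, the function $\varphi$ is convex with $\varphi'(1.8)<0$, while

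$$\kappa z\varphi(z)\ge z^2+z+1+z^{-1}+z^{-2}+z^{-3}>7\qquad\text{for } z\ge1.8 .$$

The supremum of the branching numbers of trees on which the system fixates is therefore exactly $\gamma_\kappa$ for $\kappa=4,5,6,7$. These values are approximately $1.108$, $1.304$, $1.529$ and $1.765$.

For many colors, the bounds $z/\kappa\le\varphi(z)\le z^2/(\kappa(z-1))$ give

$$\sqrt\kappa-1\le\beta_\kappa\le\sqrt\kappa\qquad\text{for }\kappa\ge7,$$

the lower bound coming from $z=\sqrt\kappa-1$. Hence no lower bound on the branching number that is independent of $\kappa$ can repair the conjecture.

Since $\gamma_\kappa\sim\kappa/4$, Theorem 2 says nothing about a given tree when the number of colors is large. Our last result shows that, on the most natural trees, nucleation nevertheless prevents fixation.

**Theorem 3.** *For every $\kappa\ge4$, the system fluctuates almost surely on every regular tree of degree at least three, and on every Galton–Watson tree with mean offspring in $(1,\infty]$ conditioned to be infinite.*

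The proof handles the correlations by contradiction. If the system fixated, some vertices would never be excited, and these vertices cut the environment into independent pieces.

Three questions are left open. We do not determine the optimal threshold for $\kappa\ge8$. Theorem 3 gives fluctuation but not a positive rate of excitation. Finally, the trees in Theorem 1 have leaves, and we do not know whether this can be avoided.

## 2. Coupling with a height process

In this section, we lift the colors to integer heights. These play the role of the ranks in [5], except that the height difference along an edge now depends on the history of that edge. The results hold for every initial coloring.

An edge is *open* at time $t$ if the colors of its endpoints differ by $0$ or $\pm1$, and is a *blockade* otherwise. For a vertex $y$ with parent $x$, let $a(y)$ and $\xi(y)$ be the representatives of $\eta_0(y)-\eta_0(x)$ such that

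$$a(y)\in\{-1,0,\dots,\kappa-2\},\qquad \xi(y)\in\{2-\kappa,\dots,0,1\}.$$

Thus $\xi(y)=a(y)$ if the edge is initially open, and $\xi(y)=a(y)-\kappa$ otherwise. Because the graph is a tree, the variables $a(y)$ are independent and uniform when the initial colors are. In particular, $E\,z^{\xi(y)}=\varphi(z)$. We also set

$$g_t(y)=a(y)+n_t(y)-n_t(x),$$

which is congruent to $\eta_t(y)-\eta_t(x)$ modulo $\kappa$.

**Lemma 4.** *Open edges remain open. Moreover, each edge, with parent $x$ and child $y$, has a weight $w(y)\in\{a(y),\xi(y)\}$ with the following properties.*

1. *Whenever the edge is open, $w(y)+n_t(y)-n_t(x)\in\{-1,0,1\}$.*
2. *If $w(y)\ne\xi(y)$, then $a(y)\ge2$ and $g_t(y)\le\kappa-2$ for all $t$.*
3. *For all $t$, we have $g_t(y)\ge-1$ and $\xi(y)+n_t(y)-n_t(x)\le1$.*

*Proof.* Let $d_t$ differ from $g_t(y)$ by a fixed multiple of $\kappa$. It changes by at most one at each step. If $d_t=1$ then $x$ is excited, so $d_{t+1}\in\{0,1\}$. If $d_t=-1$ then $y$ is excited, so $d_{t+1}\in\{-1,0\}$. Hence $d_t$ never leaves $\{-1,0,1\}$ after entering it.

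If $a(y)\le1$, we take $w(y)=a(y)$. Otherwise, $g_t(y)$ stays in $[2,\kappa-2]$ as long as the edge is a blockade, and can exit this interval only through $1$ or $\kappa-1$. We take $w(y)=a(y)-\kappa$ if it exits through $\kappa-1$, and $w(y)=a(y)$ if it exits through $1$ or never exits. The three properties follow in each case. ∎

Let $S(x)$ be the sum of the weights along the path from $o$ to $x$, and define the *height* of $x$ by $H_t(x)=S(x)+n_t(x)$. Property 1 shows that, for any two neighbors,

$$y\text{ excites }x\text{ at time }t\quad\Longrightarrow\quad H_t(y)=H_t(x)+1. \tag{1}$$

When the system fixates, no two neighbors end with colors differing by $\pm1$. Therefore,

$$\text{under fixation, the endpoints of an open edge have the same final height.} \tag{2}$$

Finally, property 3 gives

$$|n_t(y)-n_t(x)|\le\kappa-1\qquad\text{for all neighbors $x,y$ and all $t$.} \tag{3}$$

## 3. Sufficient conditions for fixation and oscillation

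We now bound the number of excitations at the root from both sides. Let $R(y)$ be the sum of the variables $\xi$ along the path from $o$ to $y$.

**Lemma 5.** *For all $t$ and $y$, we have $n_t(o)\le\sup_xS(x)$ and $n_{|y|}(o)\ge R(y)$. In particular, the system fixates whenever $S$ is bounded above.*

*Proof.* By (1), an excited vertex adopts the current height of a neighbor. By induction, no height ever exceeds $\sup_xS(x)$, and $H_t(o)=n_t(o)$.

For the second bound, let $x$ be the parent of $y$. By Lemma 4, we have $R(y)+n_t(y)\le R(x)+n_t(x)+1$, and equality implies that $y$ excites $x$. In all cases,

$$R(y)+n_t(y)\le R(x)+n_{t+1}(x).$$

Iterating this along the path from $y$ to $o$, starting at $t=0$, gives the result. ∎

*Proof of Theorem 2.* We use the following consequence of Lyons and Pemantle [8, Theorem 4]. Suppose that the edges of $\Gamma$ carry independent copies of a bounded variable $\xi$, and that

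$$\operatorname{br}(\Gamma)\,\inf_{z\ge1}E\,z^{\xi-c}>1 .$$

Then, almost surely, there is an infinite ray along which $\liminf R(y)/|y|\ge c$.

Since $\varphi(z)\ge z/\kappa$, the function $c\mapsto\inf_{z\ge1}z^{-c}\varphi(z)$ is continuous at $0$. The hypothesis therefore holds for some $c>0$ when $\operatorname{br}(\Gamma)>\gamma_\kappa$. Lemma 5 then gives $\liminf n_t(o)/t\ge c$. ∎

## 4. Proof of Theorem 1

By Lemma 5, it suffices to build a tree on which the weights $w$ have a negative drift along all rays. A blockade receives the negative weight $\xi$ when the child gains enough steps on the parent. We force this by attaching finite trees that keep prescribed vertices excited for prescribed times.

Fix an integer $b\ge\kappa$. A *clock* of depth $j$ at $x$ is a complete $b$-ary tree of height $j$ rooted at $x$, connected to the rest of the graph only through $x$. The clock is *full* if each of its non-leaf vertices has, within the clock, children of all $\kappa$ colors at time $0$. This event depends only on the variables $a$ inside the clock.

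**Lemma 6.** *Suppose that $x$ carries a full clock of depth $j$. Whatever the rest of the tree and its colors, $x$ is excited at every time $t<(\kappa-2)j$, and no vertex of the clock excites $x$ at any later time.*

*Proof.* We argue by induction on $j$, the case $j=0$ being trivial. Let $s=(\kappa-2)(j-1)$. Each child $y$ of $x$ in the clock carries a full clock of depth $j-1$. It is thus excited at all times before $s$, and afterwards can be excited only by $x$. One child has $a(y)=1$, so $x$ is also excited at all times before $s$. Consequently, $g_s(y)=a(y)$ for every child.

We claim that

$$g_{s+r}(y)=\max\{a(y)-r,-1\}\qquad\text{for }0\le r\le\kappa-2 .$$

Suppose that this holds for some $r\le\kappa-3$. A child with $a(y)=r+1$ then excites $x$ at time $s+r$, while a child $y$ is excited if and only if $g_{s+r}(y)=-1$. This gives the claim for $r+1$.

Hence $x$ is excited at all times before $s+\kappa-2$, and at that time every child satisfies $g(y)\in\{-1,0\}$. This remains true forever, because $y$ is excited exactly when $g(y)=-1$. In particular, no child excites $x$ again. ∎

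We can now define the tree. Fix integers $m\ge2$ and $B\ge2$, and replace each edge of the rooted $B$-ary tree by a path $y_0,y_1,\dots,y_m$, with $y_0$ closest to the root. We call these paths *segments* and their endpoints *junctions*. In every segment, attach a clock of depth $(m+1)i$ to $y_i$ for $1\le i\le m$. Attach also a clock of depth $(m+1)m$ to the root, so that every junction carries one clock of this depth.

The resulting tree $\Gamma$ has bounded degree. Finite subtrees do not affect the branching number, so $\operatorname{br}(\Gamma)=B^{1/m}$.

Let $\Delta=(\kappa-2)(m+1)$, and consider a segment whose $m+1$ clocks are full. Lemma 6 has the following consequences:

- $y_0$ is excited at all times before $m\Delta$;
- for $1\le i\le m$, the vertex $y_i$ is excited at all times before $i\Delta$;
- for $1\le i<m$, from time $i\Delta$ on, $y_i$ can be excited only by $y_{i-1}$ or $y_{i+1}$.

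**Lemma 7.** *If the clocks at $y_0,\dots,y_m$ are full, then*

$$S(y_m)-S(y_0)\le W:=2\kappa+\max_{1\le j\le m}\Big(-j+\sum_{i=j+1}^m\xi(y_i)\Big).$$

*Proof.* We first show that

$$S(y_j)-S(y_0)\le2\kappa-j\qquad\text{whenever } j=1\text{ or }w(y_j)\ne\xi(y_j). \tag{4}$$

For $j=1$, this follows from $w\le\kappa-2$. Let $j\ge2$ and assume that $w(y_j)\ne\xi(y_j)$. For $t\le j\Delta$ we have $n_t(y_j)=t$, so property 2 in Lemma 4 gives

$$2\le g_t(y_j)=a(y_j)+\big(t-n_t(y_{j-1})\big)\le\kappa-2 .$$

Thus the edge $y_{j-1}y_j$ is a blockade up to time $j\Delta$, and there are at most $\kappa-4$ times before $j\Delta$ at which $y_{j-1}$ is not excited.

The interval $[(j-1)\Delta,j\Delta)$ consists of $\kappa-2$ blocks of $m+1$ consecutive times. Hence there is a block $\{s,\dots,s+m\}$ throughout which $y_{j-1}$ is excited. It can only be excited by $y_{j-2}$ at these times.

We claim that, for $1\le i\le j-1$,

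$$y_{i-1}\text{ excites }y_i\text{ at times }s,s+1,\dots,s+i. \tag{5}$$

We have just proved this for $i=j-1$. Assume that it holds for some $i\ge2$. To stay one color ahead of $y_i$, the vertex $y_{i-1}$ must be excited at times $s,\dots,s+i-1$. It is not excited by its clock, since $s\ge(i-1)\Delta$. Nor is it excited by $y_i$, which is one color behind. So it is excited by $y_{i-2}$, which proves (5) by downward induction.

Applying (5) at time $s$ together with (1), we obtain $H_s(y_{j-1})=H_s(y_0)-(j-1)$. Since $n_s(y_0)=s$ and $n_s(y_{j-1})\ge s-(\kappa-4)$, it follows that

$$S(y_{j-1})-S(y_0)\le-(j-1)+\kappa-4 .$$

Adding $w(y_j)\le\kappa-2$ gives (4).

To conclude, take the largest $j$ to which (4) applies. Then $w(y_i)=\xi(y_i)$ for all $i>j$, and the lemma follows. ∎

It remains to choose the parameters. Let $z>1$ attain the maximum in the definition of $\beta_\kappa$, so that $z^{-1}$ and $\varphi(z)$ are both at most $\beta_\kappa^{-1}$. Then

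$$E\,z^W\le z^{2\kappa}\sum_{j=1}^mz^{-j}\varphi(z)^{m-j}\le m\,z^{2\kappa}\beta_\kappa^{-m}. \tag{6}$$

Given $1<\beta<\beta_\kappa$, we can choose $m$ large and an integer $B$ such that

$$\beta^m<B<\frac{\beta_\kappa^m}{2m\,z^{2\kappa}} . \tag{7}$$

In particular, $\operatorname{br}(\Gamma)>\beta$.

Consider a junction $v$ separated from the root by $n$ segments. Let $W_k$ be the variable $W$ of the $k$th segment. Let $I_k$ be the indicator that one of the clocks at $y_1,\dots,y_m$ in that segment is not full, and let $I_0$ be the same indicator for the clock at the root.

We always have $W_k\ge-m$, and the weights in a segment add up to at most $(\kappa-2)m$. By Lemma 7, the total weight of the $k$th segment is therefore at most $W_k+\kappa m(I_{k-1}+I_k)$. Summing over the segments,

$$S(v)\le\sum_{k=1}^nW_k+2\kappa m\sum_{k=0}^nI_k .$$

The variables on the right depend on disjoint sets of edges, so they are independent. Moreover,

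$$P(I_k=1)\le m\,b^{m(m+1)}\,\kappa\,(1-1/\kappa)^b\longrightarrow0\qquad\text{as }b\to\infty .$$

We fix $b$ so large that $E\,z^{2\kappa mI_k}\le2$ for all $k$. Summing over all junctions and using (6) and (7), we get

$$E\sum_vz^{S(v)}\le2\sum_{n\ge0}\big(2Bm\,z^{2\kappa}\beta_\kappa^{-m}\big)^n<\infty .$$

Hence $S$ is almost surely bounded above on the junctions. Every vertex lies at most $m(m+2)$ generations below a junction, and the weights are at most $\kappa-2$. So $S$ is bounded above on $\Gamma$, and Lemma 5 completes the proof of Theorem 1. ∎

## 5. Fluctuation on regular and Galton–Watson trees

This section is devoted to Theorem 3. We fix an offspring distribution $(p_k)$ with mean in $(1,\infty]$. The regular tree of degree $d$ corresponds to $p_{d-1}=1$. Since the dynamics commutes with adding a constant to all colors, colored trees are considered up to this operation.

Call a vertex *still* if it is never excited. For neighbors $x$ and $y$, the *branch* from $x$ through $y$ consists of the base $x$ and the component of $y$ after deletion of the edge $xy$. The branch is *quiet* if $y$ never excites $x$ when the automaton is run on the branch with the color of $x$ held fixed.

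Until $x$ is first excited, all its branches evolve as if its color were held fixed. Therefore,

$$x\text{ is still if and only if all its branches are quiet.} \tag{8}$$

Moreover, the subtree $\Gamma_x$ of descendants of a still vertex evolves as if the rest of the tree were absent.

**Lemma 8.** *If the system fixates, then some vertex is still.*

*Proof.* Otherwise, choose $x$ whose last excitation time $t$ is minimal, and let $y$ excite $x$ at time $t$. By (1), the final height of $x$ is $H_t(y)$. By (2), this is also the final height of $y$. So $y$ is not excited at any time $t'\ge t$, which contradicts the choice of $x$. ∎

A *random branch* is a colored Galton–Watson tree whose root is joined to an additional base vertex. The key statement is the following.

**Lemma 9.** *Almost surely, a random branch is not both infinite and quiet.*

*Proof of Theorem 3, assuming Lemma 9.* By (8) and Lemma 8, it suffices to show that almost surely every vertex $v$ has a branch that is not quiet. This is immediate on a regular tree. It is also immediate on a Galton–Watson tree when some child of $v$ has infinitely many descendants.

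In the remaining case, $p_0>0$ and the branch from $v$ through its parent is infinite. Attach to the root of the tree an extra leaf with the same initial color as the root. This leaf never excites the root, so it does not affect quietness. Seen from $v$, every ancestor of $v$ now has as many children as it had originally. Given the ancestral line and its offspring numbers, the subtrees hanging from that line are independent Galton–Watson trees. The law of the modified branch is thus absolutely continuous with respect to that of a random branch, and Lemma 9 applies. ∎

We prove Lemma 9 by contradiction. **From now on, assume that a random branch is infinite and quiet with positive probability.** Fix $k\ge2$ with $p_k>0$.

The first step is to pass to a stationary tree. In a Galton–Watson tree conditioned to be infinite, choose uniformly one of the children of the root having infinitely many descendants. The subtree of this child is again a Galton–Watson tree conditioned to be infinite, and it is independent of the remaining part $D$. By iteration, the tree is a ray with independent copies of $D$ attached to its vertices.

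Let $\Gamma^*$ be a line $(x_i)_{i\in\mathbb Z}$ with independent copies $D_i$ of $D$ attached, colored uniformly. This colored tree is ergodic under the shift. Cutting an edge of the line leaves two independent Galton–Watson trees conditioned to be infinite.

With positive probability, $D_0$ consists of $k-1$ quiet branches and the two branches at $x_0$ along the line are quiet. Then $x_0$ is still, and the system fixates by (3). By ergodicity,

$$\text{the system on $\Gamma^*$ fixates almost surely.} \tag{9}$$

When $\kappa=4$, this is already impossible. The final colors of neighbors differ by $0$ or $2$, so the parity of the final color of $x_i$ does not depend on $i$. By ergodicity, it is almost surely constant. However, adding one to all the initial colors preserves their law and changes this parity.

Assume therefore that $\kappa\ge5$. Let $\mu$ be the law of a colored Galton–Watson tree conditioned to be infinite and to have a still root. This conditioning has positive probability by (8), and the system fixates under $\mu$ by (3). Each edge then has a *gap* in $\{0,2,3,\dots,\kappa-2\}$, namely the final color of the child minus that of the parent. Let $h(v)$ be the sum of the gaps along the path from the root to $v$.

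Call a non-root vertex $v$ *marked* if $\Gamma_v$ is infinite and if $v$ and its parent are still and have different colors. Let $N$ be the set of marked vertices with no marked strict ancestor. For $L\ge1$, let $N_L$ be the set of $v\in N$ such that $|v|\le L$ and no vertex on the path from the root to $v$ is excited at any time $t\ge L$. Note that $2\le h(v)\le\kappa L$ for $v\in N_L$.

**Lemma 10.** *There exists $L$ such that the following hold under $\mu$.*

1. *The expected cardinality of $N_L$ is larger than one.*
2. *For each $j\in\{2,3\}$, with positive probability $h(v)=j$ for some $v\in N_L$.*
3. *Given $N_L$ and the values of $h$ on it, the colored trees $\Gamma_v$, $v\in N_L$, are independent with law $\mu$.*

*Proof.* In $\Gamma^*$, with positive probability the colors of $x_0$ and $x_1$ differ by two and all the other branches at these two vertices are quiet. Both vertices are then still. By the ergodic theorem, almost surely there is $i\ge1$ such that $x_i$ and $x_{i+1}$ are still and have different colors.

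Now condition on $x_1$ being still. By (8), the tree rooted at $x_1$ obtained by cutting the edge $x_0x_1$ has law $\mu$ and evolves on its own. It contains the marked vertex $x_{i+1}$, so $\mu(N\ne\varnothing)=1$.

Next, let $j\in\{2,3\}$. With positive probability, the root has $k$ children, each of them $j$ colors ahead of the root and each the still root of an infinite subtree. Since $2\le j\le\kappa-2$, the root and these children are then still in the whole tree, and the children belong to $N_L$ for every $L$. This proves property 2. It also shows that $\mu(|N|\ge2)>0$, so the expectation of $|N|$ exceeds one. As the system fixates, $N_L$ increases to $N$. Property 1 follows for large $L$ by monotone convergence.

For property 3, use Ulam–Harris labels and fix a nonempty finite set $A$ of vertices, none of which is an ancestor of another. Let $\Gamma'$ be the colored tree with the strict descendants of $A$ removed. Before conditioning, and given that the vertices of $A$ exist, the trees $\Gamma_v$, $v\in A$, are independent colored Galton–Watson trees, independent of $\Gamma'$.

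The event $N_L=A$ requires each of these trees to be infinite and to have a still root when run on its own. Suppose that this holds. Then the dynamics on $\Gamma$ and $\Gamma'$ agree on $\Gamma'$ until a vertex of $A$ is excited, and forever if this never happens. Hence $\Gamma'$ alone determines whether the root is still and $N_L=A$, and in that case it also determines $h$ on $A$. This proves property 3. ∎

Fix such an $L$. Lemma 10 defines a supercritical branching random walk. The initial individual is the root, the children of an individual $v$ are the vertices of the set $N_L$ of the tree $\Gamma_v$, and the position of $v$ is $h(v)$. Since individuals are still, their subtrees evolve on their own. Consequently,

$$\text{no vertex on the path from the root to an individual is excited at a time }t\ge L. \tag{10}$$

Let $\mathcal Z$ be the set of positions of all the individuals.

**Lemma 11.** *There exists $r\ge1$ such that, with positive $\mu$-probability, $\mathcal Z$ contains all the integers larger than $r$.*

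*Proof.* Let $\sigma>0$ be the survival probability and let $K=\kappa L$. Every integer $j\ge2$ is a sum of twos and threes, so

$$\varepsilon:=\min_{2\le j\le K+1}\mu(j\in\mathcal Z)>0 .$$

We claim that $\mu(M\in\mathcal Z)\ge\varepsilon\sigma$ for all $M\ge2$. This is clear for $M\le K+1$. For larger $M$, observe that the positions are unbounded on survival. There is then a first generation containing an individual with position at least $M-K-1$. This position is at most $M-2$. The individual therefore has a descendant at $M$ with conditional probability at least $\varepsilon$, which proves the claim.

Let $n=\lfloor(M-2)/K\rfloor$ and let $Z_n$ be the size of generation $n$. All the positions in this generation are at most $M-2$. By the claim and the branching property,

$$\mu(M\notin\mathcal Z\text{ and }Z_n\ge n)\le(1-\varepsilon\sigma)^n ,$$

which is summable in $M$. A supercritical branching process grows exponentially on survival, so on that event $Z_n\ge n$ for all large $n$. By the Borel–Cantelli lemma, $\mathcal Z$ contains all sufficiently large integers almost surely on survival. The result follows. ∎

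To finish, we send a delayed train of waves into such a tree and show that the resulting activity cannot stop.

*Proof of Lemma 9.* Let $T$ be the tree rooted at $x_1$ obtained from $\Gamma^*$ by cutting the edge $x_0x_1$. Consider the event that:

- when run on its own, $T$ has a still root and its set $\mathcal Z$ contains all the integers larger than $r$;
- for $1\le i\le L$, we have $\eta_0(x_{1-i})=\eta_0(x_1)$ and all the branches in $D_{1-i}$ are quiet;
- for $1\le i\le r$, we have $\eta_0(x_{1-L-i})=\eta_0(x_1)+i$.

By independence and Lemma 11, this event has positive probability. By (9), the system on $\Gamma^*$ fixates almost surely on it. We work on this event.

For $0\le i<L$, the first excitation of $x_{1-i}$ must come from a neighbor among $x_{1-L},\dots,x_1$, since its other branches are quiet. That neighbor has the same initial color, so it was excited strictly earlier. Tracing back in this way from $x_1$ leads to $x_{1-L}$ and takes at least $L$ steps. Hence $x_1$ is not excited before time $L$, and up to time $L$ the tree $T$ evolves as it does on its own.

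Let $M$ be the total number of excitations of $x_1$ in $\Gamma^*$. All the edges between $x_1$ and $x_{1-L-r}$ are initially open, so (2) shows that $x_1$ is excited $r$ more times than $x_{1-L-r}$. Thus $M\ge r$, and there is an individual $v$ with $h(v)=M+1$.

Let $x_1=v_0,v_1,\dots,v_\ell=v$ be the path to $v$. Let $m_i$ be the number of excitations of $v_i$ in $\Gamma^*$ at times $t\ge L$. We claim that

$$m_i=M-h(v_i)\qquad\text{for }0\le i\le\ell. \tag{11}$$

This holds for $i=0$. Assume that it holds for $i-1$, and let $c=h(v_i)-h(v_{i-1})$. By (10), the color of $v_i$ at time $L$ exceeds that of $v_{i-1}$ by $c$.

If $c=0$, the edge $v_{i-1}v_i$ is open at time $L$ and its endpoints have equal heights. Then (2) gives $m_i=m_{i-1}$.

If $c\ge2$, the edge is a blockade at all times when $T$ is run on its own, by (10) and Lemma 4. The subtree of $v_i$ is then isolated, and it follows the same isolated evolution in $\Gamma^*$ until the edge opens. By (10), $v_i$ is not excited between time $L$ and that moment. On the other hand,

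$$m_{i-1}=M-h(v_i)+c\ge c-1 .$$

The edge therefore does open, right after the $(c-1)$th excitation of $v_{i-1}$ since time $L$. At that moment $v_i$ is one unit higher than $v_{i-1}$, by (1). By (2), we conclude that $m_i=m_{i-1}-c$.

This proves (11). Taking $i=\ell$ gives $m_\ell=-1$, which is absurd. The proof of Lemma 9, and with it that of Theorem 3, is complete. ∎
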